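\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof}.}{\hfill$\blacksquare$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathsf D}
\newcommand{\md}{\partial^\bullet}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stochastic Stefan problem on arbitrary moving domains and singular hypersurfaces: an approach by Kato inequalities up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
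We study the stochastic Stefan problem
\[
\md X+X\,\nabla_{\Gamma_t}\!\cdot v=\Delta_{\Gamma_t}\beta(X)+\sigma(t,x,X)\,\md W\quad\text{on }Q=\bigcup_{t\in[0,T]}\{t\}\times\Gamma_t ,
\]
where the sections $\Gamma_t$ need not be closed or diffeomorphic to one another. The only global assumptions on $Q$ are bounded area and an integrable expansion rate. They hold for every bounded open subset of space-time, however irregular, and for hypersurfaces that merge, split or pinch off.

For integrable initial data we construct a smallest and a largest solution and prove an $L^1$ contraction principle. The solution is unique if the boundary enthalpy avoids the two corners of $\beta$, or if the singular set is negligible. It is also unique for all but countably many translates of any smooth boundary datum. In particular, the problem is well posed on a mean convex mean curvature flow through all its singularities. No transformation to a fixed domain is used. The role of the It\^o formula is played by a Kato inequality that holds up to an arbitrary boundary.
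\end{abstract}

\section{Introduction}

The Stefan problem describes melting and freezing. The temperature $\beta(X)$ is related to the enthalpy $X$ by
\begin{equation}\label{beta}
\beta(r)=\begin{cases}k_1r,&r<0,\\0,&0\le r\le\rho,\\k_2(r-\rho),&r>\rho,\end{cases}
\qquad k_1,k_2,\rho>0 .
\end{equation}
On hypersurfaces $\Gamma_t$ moving with velocity $v$, the heat balance with a random source is
\begin{equation}\label{eq}
\begin{cases}
\md X+X\,\nabla_{\Gamma_t}\!\cdot v=\Delta_{\Gamma_t}\beta(X)+\sum_{k\ge1}\sigma_k(t,x,X)\,\md W^k&\text{on }Q,\\
X=c\ \text{ at the boundary of }Q,\qquad X=X_0\ \text{ on }\Gamma_0 .
\end{cases}
\end{equation}
Here $\md$ is the material derivative and the $W^k$ are independent Brownian motions. Moving Euclidean domains are included by taking $\Gamma_t\subset\R^n$ and $v=0$.

The stochastic problem on a fixed domain goes back to Barbu and Da Prato \cite{BD}, and the deterministic problem on a moving surface to Alphonse and Elliott \cite{AE}. Pan, Wang, Zhai and Zhang \cite{PWZZ} solved the stochastic problem on closed hypersurfaces that are smooth deformations of $\Gamma_0$. They identify the lack of an It\^o formula on moving domains as the obstacle to uniqueness for multiplicative noise, and they overcome it by pulling the equation back to $\Gamma_0$. Later work treats the Navier--Stokes equation \cite{CPZ}, conservation laws \cite{CZ} and the heat equation \cite{RZ}. All of these papers need a smooth family of global diffeomorphisms. This excludes rough boundaries, sudden changes of the domain and every change of topology.

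Without such a family the theory is incomplete even for deterministic equations. Existence is known in very general noncylindrical domains \cite{BDSS,SSSS}, but the uniqueness theorems restrict the boundary \cite{Ab,BHL,CNO}. Olshanskii and Reusken \cite{OR} recently proved well-posedness of the linear heat equation through most nondegenerate topological transitions of a smooth domain.

In this paper we remove the diffeomorphisms and all regularity of the boundary. Theorem \ref{main} treats \eqref{eq} whenever the areas $|\Gamma_t|$ are bounded and $\nabla_{\Gamma_t}\!\cdot v$ is integrable. Its consequences for \eqref{beta} are stated in Theorem \ref{stefan}. The Dirichlet problem is well posed in \emph{every} bounded open subset of space-time if the boundary enthalpy avoids $0$ and $\rho$. The problem on a closed hypersurface is well posed through generic topological changes and through the singularities of mean convex mean curvature flow. To our knowledge these statements are new also for $\sigma=0$.

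We use the kinetic formulation of \cite{CP,DV,DHV,GH}. The splitting of $(X-Y)^+$ at an intermediate level is due to Carrillo \cite{Ca}, who worked in Lipschitz cylinders, and our approximation uses time slicing as in \cite{CNO}. There are two new points. First, the error caused by the splitting is a finite measure carried by the open set $Q$. It can therefore be removed without traces or boundary charts. Second, when the two solutions have the same boundary value, a kernel with two scales separates the levels while keeping the convexity that the argument needs.

The result has limits. Our noise acts pointwise, and it is not comparable with the $H^{-1}$-Lipschitz noise of \cite{PWZZ}. We require $\beta$ to be Lipschitz. If the boundary is not negligible and the boundary datum touches a corner of $\beta$, we prove existence and generic uniqueness only.

The paper is organized as follows. Section 2 states and proves the general theorem. Section 3 applies it to the Stefan problem and verifies the geometric conditions. Appendix A contains the proof of the local Kato inequality.

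We use the following conventions.

(i) $C$ is a constant that may change from line to line.

(ii) We write $z=(t,x)$ and $dz=\mathrm{dvol}_{\Gamma_t}dt$. The operators $\nabla$ and $\Delta$ are tangential to $\Gamma_t$, and they act at fixed values of the level variables $\xi,\eta\in\R$.

(iii) Obvious measures of integration are omitted, and $\bar g=1-g$.

\section{Degenerate SPDEs on singular moving hypersurfaces}

\subsection{A motivating example}

This subsection is informal and is not used in the proofs. Remove a closed horizontal disc $\{t_0\}\times F$ from a cylinder. One solution of \eqref{eq} ignores the disc. Another is restarted from $c$ on $F$ at time $t_0$. Both have the correct Sobolev boundary values at almost every time. So the energy class does not determine the solution, and we shall instead require approximability by objects with compact support.

Suppose that two solutions satisfy $X<k<Y$ at the boundary, for a constant $k$. Write
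\[
(X-Y)^+=(X\vee k-Y\vee k)^++(X\wedge k-Y\wedge k)^+ .
\]
The first term is convex in $X$ and vanishes where $X\le k$. If $X$ is replaced by an approximation that lies below $k$ near the boundary, this term has no boundary flux. Its evolution has an error, namely the dissipation of $Y$ at the level $k$, which does not depend on the approximation. The second term is symmetric. The errors are finite measures on $Q$, so they are small near the boundary. Away from the boundary we do not split at all. This gives comparison for strictly ordered boundary values.

For equal boundary values one would have to split at $k=c$. There the It\^o correction is a local time, for which we have no integrable bound. This is why a second scale is needed.

\subsection{Assumptions on the hypersurfaces and the coefficients}

Let $Q\subset[0,T]\times\R^N$ be a smooth $(n+1)$-dimensional submanifold with sections $\Gamma_t$, whose manifold boundary is $\Gamma_0\cup\Gamma_T$. Let $\md=\partial_t+v\cdot\nabla_x$ be a smooth vector field tangent to $Q$. We do not assume that $Q$ is closed. Lateral boundary points and singular points are simply left out of $Q$, and ``at the boundary'' means outside compact subsets of $Q$.

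Put $h=\nabla_{\Gamma_t}\!\cdot v$ and $Q_t=Q\cap\{s\le t\}$. Every point has a \emph{flow box}, that is, a chart $I\times U\subset[0,T]\times\R^n$ in which $\md=\partial_t$, $dz=J\,dx\,dt$ and $\partial_tJ=hJ$.

\begin{itemize}
\item[\bf(C1)] $\sup_t|\Gamma_t|<\infty$ and $\int_Q|h|\,dz<\infty$.
\item[\bf(C2)] (Negligible boundary) There are compactly supported Lipschitz functions $\zeta_j:Q\to[0,1]$ such that $\zeta_j\to1$ a.e.\ and $\int_Q(|\nabla\zeta_j|^2+|\md\zeta_j|)\,dz\to0$.
\item[\bf(H1)] $\beta$ is nondecreasing and Lipschitz. With $a=\beta'$, the function $\sqrt a$ has bounded variation on $\R$ and positive limits at $\pm\infty$.
\item[\bf(H2)] $\sigma=(\sigma_k):Q\times\R\to\ell^2$ is locally Lipschitz, $|\sigma(z,0)|\le L$, and $|\sigma(z,\xi)-\sigma(z,\eta)|\le L|\xi-\eta|$.
\item[\bf(H3)] $c$ is smooth and bounded on $Q$, and $|\md c|+|\nabla c|^2+|\Delta c|\in L^1(Q)$.
\item[\bf(H4)] There are $r>0$ and a compact set $F_0\subset Q$ such that $\beta$ is affine on $(c(z)-r,c(z)+r)$ for each $z\notin F_0$.
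\end{itemize}
Conditions (C1) and (H1)--(H3) are always in force. Conditions (C2) and (H4) are assumed only where stated. The stochastic basis is fixed and satisfies the usual conditions. Initial data are deterministic and belong to $L^1(\Gamma_0)$.

\subsection{Solutions and the main result}

Let $\nu=\nu_{\omega,z}$ be a measurable family of probability measures on $\R$, and put $f(z,\xi)=\nu_z((\xi,\infty))$. We call $f$ \emph{admissible} if $t\mapsto\int_{\Gamma_t}\int f\psi$ has a predictable version for every $\psi\in C_c(Q\times\R)$, and
\[
\E\int_0^T\Big(\int_{\Gamma_t}\int|\xi|\,d\nu\Big)^2dt<\infty .
\]

\begin{definition}\label{gen}\rm
Let $\OO\subset Q\times\R$ be open and $f_0=\1_{X_0>\xi}$. An admissible $f$ is a \emph{generalized solution in $\OO$} with datum $X_0$ if there is a random measure $m\ge0$ on $\OO$ with the following properties.

{\bf(K1)} For each $\psi\in C_c^\infty(\OO)$, almost surely, for a.e.\ $t$,
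\begin{align*}
\int_{\Gamma_t}\!\int f\psi={}&\int_{\Gamma_0}\!\int f_0\psi+\int_{Q_t}\!\int f(\md\psi+h\psi+a\Delta\psi)\,d\xi\,dz-\int_{Q_t\times\R}\psi_\xi\,dm\\
&+\int_{Q_t}\!\int\big(\tfrac12|\sigma|^2\psi_\xi-h\xi\psi\big)\,d\nu\,dz+\sum_k\int_0^t\Big(\int_{\Gamma_s}\!\int\sigma_k\psi\,d\nu\Big)dW^k_s .
\end{align*}

{\bf(K2)} For $0\le\psi\in C_c^\infty(\OO)$ and smooth tangential fields $V(z,\xi)$, almost surely,
\[
-2\iint\sqrt a\,f\,\nabla\!\cdot(\psi V)\,d\xi\,dz\le\int\psi\,dm+\iint\psi|V|^2\,d\nu\,dz .
\]

{\bf(K3)} $\E\,m(Q\times[-R,R])<\infty$ for all $R$. For each compact $F\subset Q$, we have $\E\,m(F\times\{R\le|\xi|\le2R\})=o(R)$ as $R\to\infty$.
\end{definition}

For $f=\1_{X>\xi}$, (K1) is the It\^o formula for integral functionals of $X$, and (K2) says that $m$ dominates the parabolic dissipation. By the Riesz theorem, (K2) gives, almost surely, a field $b\in L^2_{\rm loc}(\nu\,dz)$ with
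\begin{equation}\label{b}
\sqrt a\,\nabla f=b\,\nu,\qquad m\ge|b|^2\nu\,dz .
\end{equation}
If $\OO=Q\times\R$ and $\Theta'=wa$ with $w\in C_c^\infty(\R)$, then $\nabla\int\Theta\,d\nu=\int w\sqrt a\,b\,d\nu$. Hence
\begin{equation}\label{grad}
\E\int_Q\Big|\nabla\int\Theta\,d\nu\Big|^2\le C\,\E\,m(Q\times\operatorname{supp}w)<\infty .
\end{equation}

Put $\OO^+_\kappa=\{\xi>c(z)+\kappa\}$ and $\OO^-_\kappa=\{\xi<c(z)-\kappa\}$. On $\OO_\kappa^+$ we use the weak topology generated by the maps $f\mapsto\E\iint_{\OO^+_\kappa}fG$, where $G(\omega,z,\xi)$ is bounded, measurable and zero for $z$ outside a compact set. On $\OO^-_\kappa$ we use the same topology for $\bar f$.

\begin{definition}\label{bc}\rm
Let $f$ be a generalized solution in $Q\times\R$. We say that \emph{$f\le c$ at the boundary} if, for each $\kappa>0$, $f$ lies in the weak closure of the generalized solutions in $\OO^+_\kappa$, with the same datum, that vanish on $\OO^+_\kappa$ for $z$ outside some compact subset of $Q$. We define \emph{$f\ge c$ at the boundary} in the same way, using $\OO_\kappa^-$ and $\bar f$. If both hold, $f$ \emph{has boundary value $c$}.

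A \emph{solution} of \eqref{eq} is a random field $X$ such that $\1_{X>\xi}$ is a generalized solution in $Q\times\R$ with boundary value $c$.
\end{definition}

This definition is modelled on that of $H^1_0$ as a closure. The boundary condition is void if $Q$ is compact. It holds whenever each set $\{|X-c|>\kappa\}$ lies in a deterministic compact set. A solution is also a weak solution in the usual sense. Indeed, taking $\psi=\phi(z)\vartheta(\xi/R)$ in (K1), with a cutoff $\vartheta$, and using (K3), we get for $\phi\in C_c^\infty(Q)$
\[
\int_{\Gamma_t}X\phi=\int_{\Gamma_0}X_0\phi+\int_{Q_t}\big(X\md\phi+\beta(X)\Delta\phi\big)+\sum_k\int_0^t\int_{\Gamma_s}\sigma_k(X)\phi\,dW_s^k .
\]

\begin{theorem}\label{main}
Assume (C1) and (H1)--(H3), and let $X_0\in L^1(\Gamma_0)$.
\begin{itemize}
\item[(i)] Problem \eqref{eq} has a smallest solution $X^-$ and a largest solution $X^+$. If $Y^\pm$ correspond to the datum $Y_0$, then for each choice of sign and a.e.\ $t$,
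\[
\E\int_{\Gamma_t}(X^\pm-Y^\pm)^+\le\int_{\Gamma_0}(X_0-Y_0)^+ .
\]
\item[(ii)] Under (H4) the solution is unique.
\item[(iii)] Under (C2) the solution is unique and does not depend on $c$.
\item[(iv)] The solution with boundary value $c+\lambda$ is unique for all $\lambda\in\R$ outside a countable set, which does not depend on $X_0$.
\item[(v)] If the solution is unique, it is the limit of the approximations $X^{P,\eps}$ of Subsection 2.6 along every exhaustion $(P_j)$ of $Q$. More precisely, for each compact $F\subset Q$,
\[
\lim_{j\to\infty}\limsup_{\eps\to0}\ \E\int_F|X^{P_j,\eps}-X|\,dz=0 .
\]
\end{itemize}
\end{theorem}

\subsection{A local Kato inequality}

Let $\D=\delta_0(\xi-\eta)$. A \emph{test kernel} is an expression
\[
\Psi=w(z,\xi)\,\D+K(z,\xi,\eta),
\]
where $w,K\ge0$ are smooth and vanish for $t$ near $T$. We require that, for some $R_0$, $w_\xi=0$ when $|\xi|\ge R_0$ and $K=0$ when $|\xi|\vee|\eta|\ge R_0$. We also require that $a(\xi)=a(\eta)$ a.e.\ where $K\neq0$.

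For generalized solutions $f,g$ with data $X_0,Y_0$, put
\[
\K(\Psi)=\int_{\Gamma_0}\iint f_0(\xi)\bar g_0(\eta)\Psi+\E\int_Q\iint f(z,\xi)\,\bar g(z,\eta)\,\big(\md+a(\xi)\Delta\big)\Psi .
\]
Note that $\iint f\bar g\,\D=(X-Y)^+$ when $f=\1_{X>\xi}$ and $g=\1_{Y>\xi}$. We associate with $\Psi$ the following functions of $(z,\xi,\eta)$:
\begin{align*}
S&=\int_{-\infty}^\xi\int_\eta^\infty\Psi(z,\xi',\eta')\,d\eta'd\xi',\qquad Z=S-\xi S_\xi-\eta S_\eta,\\
A&=w_\xi(z,\xi)\1_{\xi>\eta}+\int_\eta^\infty(K_\xi+K_\eta)(z,\xi,\eta')\,d\eta',\\
B&=-w_\xi(z,\eta)\1_{\xi>\eta}-\int_{-\infty}^\xi(K_\xi+K_\eta)(z,\xi',\eta)\,d\xi' .
\end{align*}
They satisfy
\begin{equation}\label{hess}
S_{\xi\xi}=\Psi+A,\qquad S_{\eta\eta}=\Psi+B,\qquad S_{\xi\eta}=-\Psi .
\end{equation}
The contribution of $w$ to $Z$ is $-\1_{\xi>\eta}\int_\eta^\xi s\,w_\xi(z,s)\,ds$. Therefore
\[
[\Psi](z)=\sup_{\xi,\eta}\big(|A|+|B|+|Z|+K|\xi-\eta|^2\big)
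\]
is finite. Finally put $A^-(z,\xi)=\sup_\eta(-A)^+$ and $B^-(z,\eta)=\sup_\xi(-B)^+$. These vanish at levels of modulus at least $R_0$.

\begin{lemma}\label{local}
Let $f$ and $g$ be generalized solutions in $\OO$ and $\OO'$, with measures $m$ and $m'$. Each of $\OO,\OO'$ is $Q\times\R$ or a set of the form $\OO_\kappa^\pm$. Let $\Psi$ be a test kernel with compact support in $z$, such that $(z,\xi)\in\OO$ and $(z,\eta)\in\OO'$ on its support. Then, with $C=C(L,R_0)$,
\[
\K(\Psi)\ge-C\int_Q(1+|h|)[\Psi]\,dz-\E\int A^-dm-\E\int B^-dm' .
\]
In particular, if $\OO=\OO'=Q\times\R$, then $\K(\phi\D)\ge0$ for all $0\le\phi\in C_c^\infty(Q)$ that vanish near $t=T$.
\end{lemma}

The proof is given in Appendix A.

\subsection{Comparison up to the boundary}

In this subsection $f$ and $g$ are generalized solutions in $Q\times\R$. Fix a nonincreasing function $\alpha\in C_c^\infty([0,T))$. A \emph{boundary weight} is a function
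\[
\phi=\alpha(t)(1-\zeta),\qquad\zeta\in C_c^\infty(Q),\quad0\le\zeta\le1 .
\]
When (H4) is used, we also require $\zeta=1$ near $F_0$.

A \emph{profile} is a kernel $\Lambda=w(\xi)\D+K(\xi,\eta)$ that does not depend on $z$. We write $\Lambda_c$ for the kernel obtained by replacing $(\xi,\eta)$ with $(\xi-c(z),\eta-c(z))$. We consider only profiles for which $\phi\Lambda_c$ is a test kernel. By (H3) and admissibility, $\K(\phi\Lambda_c)$ is then finite.

We call $\Lambda$ \emph{tame} if there is a finite measure $\mu$ on $Q$ such that
\begin{equation}\label{tame}
\K(\phi\Lambda_c)\ge-\int\phi\,d\mu\quad\text{for all boundary weights }\phi .
\end{equation}
Sums of tame profiles are tame.

\begin{lemma}\label{upgrade}
Let $\Lambda$ be tame, and let $\mu'$ be a finite measure on $Q$. Suppose that $\K(\phi\zeta'\Lambda_c)\ge-\int\phi\zeta'\,d\mu'$ for all boundary weights $\phi$ and all $\zeta'\in C_c^\infty(Q)$ with $0\le\zeta'\le1$. Then \eqref{tame} holds with $\mu'$ in place of $\mu$.
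\end{lemma}

\begin{proof}
The function $\phi(1-\zeta')$ is again a boundary weight. Hence
\[
\K(\phi\Lambda_c)\ge-\int\phi\zeta'\,d\mu'-\int\phi(1-\zeta')\,d\mu .
\]
Let $\zeta'\uparrow1$. The last integral tends to zero because $\mu$ is a finite measure on $Q$.
\end{proof}

\begin{lemma}\label{bdry}
Let $\lambda\in\R$. A profile $\Lambda$ is tame in each of the following cases.
\begin{itemize}
\item[(i)] $f\le c+\lambda$ at the boundary, $\operatorname{supp}\Lambda\subset\{\xi>\lambda\}$ and $A\ge0$.
\item[(ii)] $g\ge c+\lambda$ at the boundary, $\operatorname{supp}\Lambda\subset\{\eta<\lambda\}$ and $B\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
The two cases are symmetric, and we prove (i). Choose $\kappa>0$ with $\operatorname{supp}\Lambda\subset\{\xi>\lambda+\kappa\}$. Let $f'$ be a generalized solution in $\{\xi>c+\lambda+\kappa\}$, with datum $X_0$, that vanishes there for $z$ outside a compact set $F$. Write $\K'$ for the functional of the pair $(f',g)$.

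Take $\zeta'\in C_c^\infty(Q)$ with $0\le\zeta'\le1$ and $\zeta'=1$ near $F$. Then $\K'(\phi(1-\zeta')\Lambda_c)$ reduces to its initial term, which is nonnegative. Since $A^-=0$, Lemma \ref{local} gives
\[
\K'(\phi\Lambda_c)\ge\K'(\phi\zeta'\Lambda_c)\ge-\int\phi\,d\mu,\qquad\mu=C(1+|h|)\,dz+C\,\E\,m'(\cdot\times[-R_0,R_0]).
\]
The measure $\mu$ is finite and does not depend on $f'$. It remains to show that $f'\mapsto\K'(\phi\Lambda_c)$ is weakly upper semicontinuous.

The expression $(\md+a\Delta)(\phi\Lambda_c)$ contains three kinds of terms. Those with a derivative of $\zeta$ have compact support in $z$, so they give continuous functionals. The other terms with a derivative of $c$ are supported in bounded levels and have coefficients in $L^1(Q)$. Since $0\le f'\le1$, they give uniform limits of continuous functionals. The remaining term is $\alpha'(1-\zeta)\Lambda_c\le0$. It gives an infimum of continuous functionals, obtained by restricting to compact subsets of $Q$.
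\end{proof}

\begin{proposition}\label{comp}
Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $f\le c$ and $g\ge c+\lambda$ at the boundary, for some $\lambda>0$.
\item[(b)] $f\le c$ and $g\ge c$ at the boundary, and (H4) holds.
\item[(c)] $f=\1_{X>\xi}$ and $g=\1_{Y>\xi}$, $f\le M$ and $g\ge-M$ at the boundary for a constant $M>0$, and (C2) holds.
\end{itemize}
Then, for a.e.\ $t$,
\begin{equation}\label{contr}
\E\int_{\Gamma_t}\int f\bar g\,d\xi\le\int_{\Gamma_0}(X_0-Y_0)^+ .
\end{equation}
\end{proposition}

\begin{proof}
It suffices to prove that $\D$ is tame. Indeed, by Lemma \ref{local} we then have
\[
\K(\alpha\D)=\K(\alpha\zeta\D)+\K(\alpha(1-\zeta)\D)\ge-\int\alpha(1-\zeta)\,d\mu .
\]
Letting $\zeta\uparrow1$ gives $\K(\alpha\D)\ge0$. As $\alpha$ is an arbitrary nonincreasing function, this is \eqref{contr}.

\emph{Case (a).} Let $\chi$ be smooth and increase from $0$ to $1$ on $[\lambda/3,2\lambda/3]$. By Lemma \ref{bdry}, both $\chi\D$ and $(1-\chi)\D$ are tame.

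\emph{Case (b).} Fix a smooth probability density $\pi$ supported in $(3,4)$. Put $\pi_\kappa=\kappa^{-1}\pi(\cdot/\kappa)$ and $H_\kappa(s)=\int_{-\infty}^s\pi_\kappa$, so that $H_\kappa(s)\le\1_{s>0}$. Let $\theta_+$ be smooth and decrease from $1$ to $0$ on $[r/3,r/2]$, and put $\theta_-(\eta)=\theta_+(-\eta)$. For $\kappa<r/24$, let $\chi$ be smooth and increase from $0$ to $1$ on $[\kappa,2\kappa]$. Define
\begin{align*}
\Lambda^1&=(1-\theta_+(\xi))\D+\chi(\xi)\,\theta_+(\xi)\,\pi_\kappa(\xi-\eta),\\
\Lambda^2&=(1-\theta_-(\eta))\D+(1-\chi(\xi))\,\theta_-(\eta)\,\pi_\kappa(\xi-\eta).
\end{align*}
The smooth parts are supported in $(-r,r)^2$, so (H4) makes $\phi\Lambda^i_c$ test kernels. The profile $\Lambda^1$ is supported in $\{\xi\ge\kappa\}$, and $\Lambda^2$ in $\{\eta\le-\kappa\}$. Their functions $A$ and $B$ satisfy, respectively,
\begin{align*}
A&=-\theta_+'(\xi)\big(\1_{\xi>\eta}-H_\kappa(\xi-\eta)\big)+\chi'(\xi)H_\kappa(\xi-\eta)\ge0,\\
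B&\ge\theta_-'(\eta)\big(\1_{\xi>\eta}-H_\kappa(\xi-\eta)\big)\ge0 .
\end{align*}
By Lemma \ref{bdry} both are tame, and so is their sum
\[
\Lambda^{(\kappa)}=\big(1-\theta_+(\xi)\theta_-(\xi)\big)\D+\theta_+(\xi)\,\theta_-(\eta)\,\pi_\kappa(\xi-\eta).
\]

The steep function $\chi$ has disappeared from the sum. Moreover $\partial_\xi+\partial_\eta$ annihilates $\pi_\kappa(\xi-\eta)$. Hence $A$ and $B$ are bounded uniformly in $\kappa$ for this profile. The smooth part contributes a uniformly bounded amount to $S$, $\xi S_\xi$ and $\eta S_\eta$, and $K|\xi-\eta|^2\le C\kappa$. Thus $[\Lambda_c^{(\kappa)}]\le C$. Lemmas \ref{local} and \ref{upgrade} now show that \eqref{tame} holds for $\Lambda^{(\kappa)}$ with
\[
\mu=C(1+|h|)\,dz+C\,\E(m+m')(\cdot\times[-R_0,R_0]),
\]
which does not depend on $\kappa$. As $\kappa\to0$, we have $\int\bar g(\eta)\pi_\kappa(\xi-\eta)\,d\eta\to\bar g(\xi)$ for a.e.\ $\xi$. By (H3) and dominated convergence, $\K(\phi\Lambda^{(\kappa)}_c)\to\K(\phi\D)$. So $\D$ is tame.

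\emph{Case (c).} We take $c=0$ in the definition of $\Lambda_c$. Write $1=w_1+w_2+w_3$ with smooth nonnegative terms, where $w_1$ is nondecreasing and supported in $(M,\infty)$, $w_2$ is nonincreasing and supported in $(-\infty,-M)$, and $w_3$ has compact support. By Lemma \ref{bdry}, $w_1\D$ and $w_2\D$ are tame.

Let $\Theta'=w_3a$. The function
\[
G=\E\int w_3\,a\,f\bar g\,d\xi=\E\big(\Theta(X)-\Theta(Y)\big)^+
\]
satisfies $\nabla G\in L^2(Q)$ by \eqref{grad}. After mollification, the functions $\zeta_j$ in (C2) may be taken smooth. Then
\[
\int_QG\,\Delta(\phi\zeta_j)=-\int_Q\nabla G\cdot\nabla(\phi\zeta_j)\longrightarrow\int_QG\,\Delta\phi .
\]
The term containing $\md(\phi\zeta_j)$ also converges, since $\int w_3f\bar g\,d\xi$ is bounded. Omitting $\zeta_j$ from the initial term only increases it. Therefore
\[
\K(\phi w_3\D)\ge\limsup_j\K(\phi\zeta_jw_3\D),
\]
and Lemma \ref{local} shows that $w_3\D$ is tame.
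\end{proof}

\subsection{Construction of generalized solutions}

Take times $0=t_0<\dots<t_\ell=T$ and relatively compact open sets $D_i\subset\Gamma_{t_i}$ such that the flow of $\md$ from $\overline{D_i}$ exists up to time $t_{i+1}$. The union $P$ of the tubes swept out by $D_i$ during $[t_i,t_{i+1})$ is called a \emph{staircase}. The last tube includes $t=T$.

Every compact set lies in the interior of a staircase. To see this, let $D_i$ be the sections of a relatively compact open neighbourhood of the set, and take a fine partition. An \emph{exhaustion} is a sequence of staircases $P_j$ such that each compact set lies in $\operatorname{int}P_j$ for all large $j$.

Let $\sqrt{a_\eps}$ be $\eps$ plus a mollification of $\sqrt a$ at scale $\eps$, where $0<\eps<1$. Let $X_0^\eps$ be the truncation of $X_0$ at $\pm1/\eps$. We define $X=X^{P,\eps}$ as follows. Outside $P$ we put $X=c$. On the tubes, taken in order, we solve
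\begin{equation}\label{app}
\md X+hX=\nabla\!\cdot(\tilde a\nabla X)+\sigma(z,X)\,\md W,\qquad X-c\in H^1_0,\qquad\tilde a=a_\eps(\tilde X),
\end{equation}
starting from $X(t_i-)|_{D_i}$, where $X(0-)=X_0^\eps$. Here $\tilde X$ is $X$ delayed by a time $\tau$ along the flow lines, with $\tilde X=c$ during the first interval of length $\tau$ in each tube.

On successive intervals of length $\tau$ the coefficient $\tilde a$ is known. So \eqref{app}, pulled back to $D_i$, is a coercive monotone equation with random coefficients, and it has a unique variational solution \cite[Theorem 4.2.4]{LR}. For fixed $P$ and $\eps$, the energy estimate bounds $\E\sup_t\|X\|_{L^2}^2+\E\int_P|\nabla X|^2$ uniformly in $\tau$. The equation then gives $\E\int\|X(t)-X(t-\tau)\|_{H^{-1}}^2dt\le C\tau$ on each tube. By interpolation, $\E\int_P|\tilde X-X|^2\to0$ as $\tau\to0$. We fix $\tau$ so small that
\begin{equation}\label{lag}
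\E\int_P\big|\sqrt{\tilde a}-\sqrt{a_\eps(X)}\big|\,|\nabla X|\le\eps .
\end{equation}

Let $m$ be the sum of $\1_P\,\tilde a|\nabla X|^2\delta_X(d\xi)\,dz$ and of the measures
\[
|X(t_i-)-\xi|\ \1_{\{\xi\text{ lies between }c\text{ and }X(t_i-)\}}\,d\xi\,\mathrm{dvol}\quad\text{on }(\Gamma_{t_i}\setminus D_i)\times\R .
\]
Let $\Sigma(z,\xi)$ be smooth, with $\Sigma_{\xi\xi}=0$ for large $|\xi|$. Suppose that either $\Sigma=\Sigma_\xi=0$ on the graph of $c$, or $\Sigma$ has compact support in $z$ inside $\operatorname{int}P$. Apply It\^o's formula \cite{Kr} on each tube, and Taylor's formula to the parts discarded at the times $t_i$. This gives
\begin{align}
\int_{\Gamma_t}\Sigma(z,X)+\int_{Q_t\times\R}\Sigma_{\xi\xi}\,dm={}&\int_{\Gamma_0}\Sigma(z,X_0^\eps)+\sum_k\int_0^t\int_{\Gamma_s}\Sigma_\xi\sigma_k\,dW^k_s\label{ito}\\
&+\int_{P\cap Q_t}\Big(\md\Sigma+h(\Sigma-X\Sigma_\xi)-\tilde a\nabla X\cdot\nabla\Sigma_\xi+\tfrac12|\sigma|^2\Sigma_{\xi\xi}\Big).\notag
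\end{align}

\begin{lemma}\label{est}
For each compact $F\subset Q$ there is a function $\gamma_F$, with $\gamma_F(R)\to0$ as $R\to\infty$, such that
\begin{gather}
\E\sup_t\|X\|^2_{L^1(\Gamma_t)}+\E\big[m(Q\times[-R,R])^2\big]\le C_R,\label{B1}\\
\E\int_F|X|\1_{|X|>R}+\frac1R\,\E\,m(F\times\{R\le|\xi|\le2R\})\le\gamma_F(R)+C_F\,\eps .\label{B2}
\end{gather}
The bounds do not depend on $P$ or $\eps$. They also hold uniformly for the boundary values $c+\lambda$ with $\lambda$ bounded.
\end{lemma}

\begin{proof}
Take $\Sigma=s(\xi-c(z))$, where $s(0)=s'(0)=0$, $0\le s''\in C_c^\infty(\R)$, and $s''\ge1$ on $[-R-\|c\|_\infty,R+\|c\|_\infty]$. Then $\Sigma-\xi\Sigma_\xi$ and $|\sigma|^2\Sigma_{\xi\xi}$ are bounded. Also $|\md\Sigma|\le C|\md c|$, and
\[
|\tilde a\nabla X\cdot\nabla\Sigma_\xi|\le\tfrac12\tilde a\,\Sigma_{\xi\xi}|\nabla X|^2+C|\nabla c|^2 .
\]
By (C1) and (H3), formula \eqref{ito} yields
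\[
\int_{\Gamma_t}\Sigma(z,X)+\frac12\int_{Q_t\times\R}\Sigma_{\xi\xi}\,dm\le C+M_t ,
\]
where $M$ is a martingale with $d\langle M\rangle_t\le C(1+\|X\|_{L^1(\Gamma_t)})^2dt$. Since $|\xi|\le C(1+\Sigma)$, the inequalities of Doob and Gronwall give \eqref{B1}.

Next let $R$ be large, and take $\Sigma=\phi(z)s_R(\xi)$, where $0\le\phi\in C_c^\infty(Q)$ equals $1$ on $F$. Here $s_R=0$ on $[-R/2,R/2]$, and $0\le s_R''\le1/R$, with $s_R''=1/R$ on $\{R\le|\xi|\le2R\}$ and $s_R''=0$ for $|\xi|\ge3R$. In the flux term, replace $\tilde a$ by $a_\eps(X)$ using \eqref{lag}, and integrate by parts. We obtain
\begin{equation}\label{high}
\frac1R\,\E\,m(F\times\{R\le|\xi|\le2R\})\le C_F\Big(\E\int_{\operatorname{supp}\phi}|X|\1_{|X|\ge R/2}+\int_{\Gamma_0}|X_0|\1_{|X_0|\ge R/2}+\eps\Big).
\end{equation}

It remains to bound the first term of \eqref{B2}. We use a truncation argument of Boccardo--Gallou\"et type \cite{BG}. We may assume that $F$ is the product of an interval and a ball $U$ in a flow box. Put $u=\min\{(|X|-R)^+/R,\,1\}$. By (H1), $a_\eps$ is bounded below at high levels. By \eqref{B1}, the left side of \eqref{high} is bounded and $\E|\{|X|>R\}|\le C/R$. So \eqref{lag} and the Cauchy--Schwarz inequality give
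\[
\E\int_F|\nabla u|\le\frac CR\big(R^{1/2}R^{-1/2}+\eps\big)\le\frac CR .
\]
Let $N=\sup_t\|X\|_{L^1(\Gamma_t)}$. On the event $\{N\le\sqrt R\}$, the set $\{u\ne0\}$ has measure at most $CR^{-1/2}$ at each time. For large $R$, the Sobolev--Poincar\'e inequality then gives $\int_Uu\le CR^{-1/(2n)}\int_U|\nabla u|$. On the complementary event we use $\int_Fu\le TN/R$ and $\E N^2\le C$. Thus
\[
\E|F\cap\{|X|\ge2R\}|\le CR^{-1-1/(2n)}+CR^{-3/2}.
\]
Hence $\E\int_F|X|\1_{|X|>R}\le CR^{-1/(2n)}$. Together with \eqref{high}, this proves \eqref{B2}.
\end{proof}

\begin{proposition}\label{ex}
There is a generalized solution in $Q\times\R$ with boundary value $c$. It satisfies the bounds of Lemma \ref{est} with $\eps=0$, where functions of $X$ are read as integrals against $\nu$ and the supremum in $t$ is replaced by the $L^2$ norm in $t$.
\end{proposition}

\begin{proof}
We first record a compactness argument. Suppose that pairs $(f_j,m_j)$ obey these bounds uniformly. Along a subsequence, $f_j\to f$ weak-$*$ in $L^\infty(\Omega\times Q\times\R)$, and $m_j\to m$ weak-$*$ in the dual of $L^2(\Omega;C_c(Q\times\R))$, locally in $Q\times\R$. Subsequences suffice because all our objects are measurable with respect to the countably generated $\sigma$-field of $W$.

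By \eqref{B1}, $f$ is the distribution function of a family of probability measures. Predictability is preserved. The bounds pass to the limit by lower semicontinuity, after enlarging the sets in \eqref{B2} slightly. This gives admissibility and (K3). By \eqref{B2}, the convergence also holds in the weak topologies of Definition \ref{bc}.

Since $\int\psi\,d\nu=\int f\psi_\xi\,d\xi$, conditions (K1) and (K2) are linear in $(f,m)$. They pass to the limit after multiplication by a bounded nonnegative random variable and, for (K1), by a smooth function of $t$. The stochastic integral passes to the limit because it is a bounded linear map on predictable processes. Errors that tend to zero in $L^1(\Omega)$ do not affect this argument.

Now fix $P$ and put $\OO_P=\{\xi\ne c(z)\}\cup(\operatorname{int}P\times\R)$. If $\psi\in C_c^\infty(\{\xi\neq c\})$, apply \eqref{ito} with $\Sigma=\int_c^\xi\psi$. If $\psi\in C_c^\infty(\operatorname{int}P\times\R)$, apply it with $\Sigma=\int_{-\infty}^\xi\psi$. In both cases we use
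\[
\int_{\Gamma_t}a_\eps(X)\nabla X\cdot\nabla\psi(z,X)=-\int_{\Gamma_t}\int\1_{X>\xi}\,a_\eps\Delta\psi\,d\xi .
\]
Together with \eqref{lag}, this shows that $\1_{X>\xi}$ satisfies (K1) in $\OO_P$, with $a_\eps$ and $X_0^\eps$, up to an error $O(\eps)$ in $L^1(\Omega)$. The same holds for (K2), by the corresponding integration by parts and Young's inequality.

Letting $\eps\to0$ along a subsequence, we obtain a generalized solution $f_P$ in $\OO_P$ that equals $\1_{c>\xi}$ outside $P$. In particular, $f_P$ belongs to both approximating classes of Definition \ref{bc}, for every $\kappa$. Along a subsequence of any exhaustion, $f_{P_j}$ therefore converges to a generalized solution in $Q\times\R$ with boundary value $c$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For each $\lambda\in\R$, let $f^\lambda$ be given by Proposition \ref{ex} with boundary value $c+\lambda$. Proposition \ref{comp}(a) gives
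\begin{equation}\label{order}
f^\lambda(1-f^{\lambda'})=0\ \text{ a.e.},\qquad\lambda<\lambda' .
\end{equation}
Thus $f^\lambda$ is nondecreasing in $\lambda$, and the limits $f^\pm=\lim_{\lambda\to0\pm}f^\lambda$ exist. For $\lambda>0$, \eqref{order} implies $f^+(1-f^\lambda)=0$ and $f^{-\lambda}(1-f^-)=0$. Letting $\lambda\to0$, we find $f^\pm(1-f^\pm)=0$. So $f^\pm=\1_{X^\pm>\xi}$ for random fields $X^\pm$.

By the compactness argument in Proposition \ref{ex}, $f^\pm$ are generalized solutions. For $|\lambda|<\kappa$, the function $f^\lambda$ lies in the two weak closures of Definition \ref{bc} associated with $c$ and $\kappa$. Hence so do $f^\pm$, and $X^\pm$ are solutions of \eqref{eq}.

Let $f$ be any generalized solution with boundary value $c$. Proposition \ref{comp}(a) gives $f^{-\lambda}\le f\le f^\lambda$ for $\lambda>0$, and so
\begin{equation}\label{sand}
f^-\le f\le f^+ .
\end{equation}
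Let $g^\lambda,g^\pm$ correspond to the datum $Y_0$. Apply \eqref{contr} to the pairs $(f^+,g^\lambda)$ and $(f^{-\lambda},g^-)$, and let $\lambda\downarrow0$. This proves (i).

Proposition \ref{comp}(b), applied to $(f^+,f^-)$, proves (ii). Proposition \ref{comp}(c) applies to any two solutions, whatever their boundary values, and proves (iii).

The function $\lambda\mapsto\E\iint f^\lambda e^{-|\xi|}\,d\xi\,dz$ is nondecreasing. At each of its continuity points $\lambda$, the extreme solutions with boundary value $c+\lambda$ coincide. Take the union of the sets of discontinuities over a countable dense family of initial data. Outside this countable set, (i) extends uniqueness to all initial data. This proves (iv).

Finally suppose that $X^-=X^+=X$. By \eqref{sand}, every limit obtained in the proof of Proposition \ref{ex} equals $\1_{X>\xi}$. We have
\[
|X^{P,\eps}-X|=\int\big(\1_{X^{P,\eps}>\xi}\,\1_{X\le\xi}+\1_{X^{P,\eps}\le\xi}\,\1_{X>\xi}\big)\,d\xi .
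\]
The right side is affine in $\1_{X^{P,\eps}>\xi}$. By \eqref{B2}, its integral over $\Omega\times F$ passes to both weak limits, and the final limit is zero. This proves (v). \hfill$\blacksquare$

\begin{remark}\rm
The solutions also take their boundary values in the Sobolev sense. Let $\Theta$ be as in \eqref{grad}. Condition (K2) holds for $f_P$ on all of $Q\times\R$ once $C|\nabla c|^2\nu\,dz$ is added to $m$. So, for $f_P$, the function $\int\Theta\,d\nu-\Theta(c)$ has compact support and a uniformly bounded gradient in $L^2(\Omega\times Q)$. Taking weak limits gives $\Theta(X^\pm)-\Theta(c)\in L^2(\Omega\times(0,T);H^1_0(\Gamma_t))$.
\end{remark}

\section{Stochastic Stefan problem with rough boundaries and changes of topology}

\subsection{Main results of Section 3}

We consider three classes of geometries.
\begin{itemize}
\item[\bf(G1)] \emph{Arbitrary moving domains.} $Q$ is any bounded relatively open subset of $[0,T]\times\R^n$, with $v=0$, or any relatively open subset of a smoothly moving closed hypersurface. The datum $c$ is smooth on the ambient space-time, and $c\notin\{0,\rho\}$ on the relative boundary $\partial Q$.
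\item[\bf(G2)] \emph{Generic changes of topology.} $\Xi$ is smooth on $[0,T]\times\R^{n+1}$ and has a compact zero set. At each zero where $\nabla_x\Xi=0$, we have $\partial_t\Xi\ne0$ and $\nabla_x^2\Xi$ is invertible. $Q$ is the zero set with these points removed, and $v$ is the normal velocity.
\item[\bf(G3)] \emph{Mean curvature flow.} $Q$ is the regular part of the level set flow of a smooth compact mean convex hypersurface in $\R^{n+1}$, and $v=\vec H$.
\end{itemize}

\begin{theorem}\label{stefan}
Let $\beta$ be given by \eqref{beta}, let $\sigma$ satisfy (H2), and let $X_0\in L^1(\Gamma_0)$. In each of the cases (G1)--(G3), problem \eqref{eq} has a unique solution. It is the limit of the approximations along every exhaustion. Two solutions satisfy, for a.e.\ $t$,
\[
\E\int_{\Gamma_t}(X-Y)^+\le\int_{\Gamma_0}(X_0-Y_0)^+ .
\]
In the cases (G2) and (G3), the solution does not depend on the value $c$ assigned to the singular set.
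\end{theorem}

Case (G1) includes every smooth boundary temperature that does not vanish on $\partial Q$, with different signs allowed on different parts of the boundary. It also includes zero boundary temperature, by taking $0<c<\rho$.

\subsection{Verification of the assumptions}

The function \eqref{beta} satisfies (H1). We check the other assumptions of Theorem \ref{main}.

\medskip
\noindent{\bf Verification for (G1)}. The closure of $Q$ is compact, and the ambient data are smooth. This gives (C1) and (H3). The set $\partial Q$ is compact, so $c$ stays at a positive distance from $\{0,\rho\}$ near it. This gives (H4).

\medskip
\noindent{\bf Verification for (G2)}. There are finitely many removed points. Near one of them, say $(t_*,x_*)$, the zero set is a graph $t=\tau(x)$, and $x_*$ is a nondegenerate critical point of $\tau$. The Morse lemma shows that the areas of the level sets of $\tau$ are bounded. Moreover
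\[
v=\frac{\nabla\tau}{|\nabla\tau|^2},\qquad dz=|\nabla\tau|\,dx\le C|x-x_*|\,dx,\qquad|h|\le C|x-x_*|^{-2},
\]
where $\nabla\tau$ is the Euclidean gradient. Since $|x-x_*|^{-1}$ is locally integrable in $\R^{n+1}$, (C1) holds. A cutoff $\zeta$ that removes the ball $|x-x_*|<s$ can be chosen with $|\nabla\zeta|^2+|\md\zeta|\le Cs^{-2}$ and with derivatives supported in $|x-x_*|\le2s$. The integral in (C2) is then $O(s^n)$.

\medskip
\noindent{\bf Verification for (G3)}. By White's theorem \cite{Wh}, the flow is a Brakke flow, and it is smooth outside a compact set of parabolic Hausdorff dimension at most $n-1$. We have $h=-|\vec H|^2$. Brakke's inequality gives $|\Gamma_t|\le|\Gamma_0|$ and $\int_Q|\vec H|^2\le|\Gamma_0|$, so (C1) holds.

Huisken's monotonicity formula \cite{Hu}, which extends to Brakke flows, gives $|\Gamma_t\cap B_s(x)|\le Cs^n$. Cover the singular set by finitely many parabolic cylinders of radii $s_i$, with $\sum s_i^n$ as small as we wish. Let $\psi_i$ be a standard cutoff that equals $1$ on the $i$th cylinder and is supported in its double. Put $\zeta=\min_i(1-\psi_i)$. Then
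\[
\int_Q\big(|\nabla\zeta|^2+|\md\zeta|\big)\le C\sum_is_i^n+C\|\vec H\|_{L^2(Q)}\Big(\sum_is_i^n\Big)^{1/2},\qquad\int_Q(1-\zeta)\le C\sum_is_i^{n+2}.
\]
This gives (C2), and Theorem \ref{stefan} follows. \hfill$\blacksquare$

\appendix
\section{Proof of the local Kato inequality}

We prove Lemma \ref{local} by doubling the variables. The scheme is that of \cite{CP,DV,DHV}, and variable coefficients are handled as in \cite{CK}. A balance between the two mollification scales also appears in \cite{DGG}. Here the jumps of $a$ make that balance critical, and Step 4 gains the missing small factor by compactness.

\medskip
\noindent{\bf Step 1: Localization.} Both sides of the inequality are additive under a partition of unity in $z$. We may therefore assume that $\Psi$ is supported in a small flow box, on which $f$ and $g$ solve their equations in fixed open intervals of levels that contain the support.

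Let $\vartheta\in C_c^\infty((-2,2))$, $0\le\vartheta\le1$, equal $1$ on $[-1,1]$. For $R>R_0$ put $\Psi_R=w\,\vartheta(\xi/R)\D+K$. The corresponding functions satisfy
\begin{equation}\label{cut}
\begin{gathered}
|A_R-A|\le\frac CR\1_{R\le|\xi|\le2R},\qquad|B_R-B|\le\frac CR\1_{R\le|\eta|\le2R},\\
|Z_R-Z|\le CR\,(\1_{|\xi|\ge R}+\1_{|\eta|\ge R}).
\end{gathered}
\end{equation}
We fix $R$ until the last step.

With $\pi_\delta$ and $H_\delta$ as in Proposition \ref{comp}, put $\Psi^\delta=w\,\vartheta(\xi/R)\pi_\delta(\xi-\eta)+K$. Let $S^\delta,A^\delta,B^\delta,Z^\delta$ be the functions associated with this smooth kernel. Then $Z^\delta=Z_R+O(\delta)$ uniformly. Up to $O(\delta)$, the functions $A^\delta$ and $B^\delta$ are obtained from $A_R$ and $B_R$ by replacing $\1_{\xi>\eta}$ with $H_\delta(\xi-\eta)$. This changes them only where $0<\xi-\eta<4\delta$, and there it produces convex combinations of their one-sided values on the diagonal. Consequently
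\begin{equation}\label{AB}
\inf_\eta A_R-O(\delta)\le A^\delta\le\sup_\eta A_R+O(\delta),\qquad\inf_\xi B_R-O(\delta)\le B^\delta\le\sup_\xi B_R+O(\delta).
\end{equation}

\medskip
\noindent{\bf Step 2: The product rule.} In the flow box we integrate against Lebesgue measure, and a star denotes the adjoint for this measure. Choose a smooth orthonormal frame $e_1,\dots,e_n$ and write $\Delta=\sum_ie_i^2+e_0$. Let $\gamma_\eps$ be a standard mollifier on $\R^n$, and put
\[
\Phi(t,x,y,\xi,\eta)=J(t,x)\,\Psi^\delta(t,x,\xi,\eta)\,\gamma_\eps(x-y).
\]

By (K1), $f$ and $g$ have versions that are weak-$*$ c\`adl\`ag in time and whose pairings with test functions are semimartingales. Their one-sided limits take values in $[0,1]$ and are monotone in the level. So they are distribution functions of probability measures, if any missing mass is placed at the ends of the level interval. We denote these measures by $\nu$ for $f$ and by $\nu'$ for $g$.

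Apply It\^o's product rule to the pairings of $f(t,x,\xi)$ and $\bar g(t,y,\eta)$ with test functions, and take expectations. Then approximate $\Phi$ in $C^2$ by finite sums of products of test functions. Using \eqref{hess}, we obtain
\begin{equation}\label{prod}
\int f_0\bar g_0\,\Phi|_{t=0}+\E\int f\bar g\,\big(\partial_t+a(\xi)\Delta_x^*+a(\eta)\Delta_y^*\big)\Phi+\E\int J\gamma_\eps\,\mathcal R\,d\nu_x\,d\nu'_y=\mathcal M .
\end{equation}
Here
\begin{align*}
\mathcal R={}&-h(x)\,\xi S^\delta_\xi-h(y)\,\eta S^\delta_\eta+\tfrac12A^\delta|\sigma(x,\xi)|^2+\tfrac12B^\delta|\sigma(y,\eta)|^2+\tfrac12\Psi^\delta|\sigma(x,\xi)-\sigma(y,\eta)|^2,\\
\mathcal M={}&\E\int\gamma_\eps(\Psi^\delta+A^\delta)\,d\nu'_{t-,y}\,dy\,dm(t,x,\xi)+\E\int\frac{J(x)}{J(y)}\gamma_\eps(\Psi^\delta+B^\delta)\,d\nu_{t,x}\,dx\,dm'(t,y,\eta).
\end{align*}
The common jumps are accounted for by using the left limit of $\nu'$ in the first term and the right-continuous version of $\nu$ in the second. These choices differ from the original measures only on a null set of times.

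\medskip
\noindent{\bf Step 3: The dissipation.} Let $b$ and $b'$ be the fields from \eqref{b}. The two terms of $\mathcal M$ that contain $\Psi^\delta$ add up to at least
\[
\E\int\Phi\,(|b|^2+|b'|^2)\,d\nu\,d\nu'\ge2\sum_i\E\int\Phi\,b_ib'_i\,d\nu\,d\nu'=-2\sum_i\E\int\sqrt{a(\xi)a(\eta)}\,f\bar g\;e_i^{x*}e_i^{y*}\Phi .
\]
By \eqref{AB}, the other two terms add up to at least
\[
-\E\int A_R^-\,dm-\E\int B_R^-\,dm'-O(\delta+\eps).
\]
We move the mixed derivatives to the left side of \eqref{prod}. The spatial operator there becomes
\[
\mathcal L=\sum_{i=1}^n\big(\sqrt{a(\xi)}\,e_i^{x*}+\sqrt{a(\eta)}\,e_i^{y*}\big)^2+a(\xi)e_0^{x*}+a(\eta)e_0^{y*}.
\]

\medskip
\noindent{\bf Step 4: The diffusion term.} Put $p=\sqrt{a(\xi)}$, $q=\sqrt{a(\eta)}-p$, $T_i=e_i^{x*}+e_i^{y*}$ and $Y_i=e_i^{y*}$. Then
\[
\mathcal L=p^2\Big(\sum_iT_i^2+T_0\Big)+q\Big(p\sum_i(T_iY_i+Y_iT_i)+(2p+q)Y_0\Big)+q^2\sum_iY_i^2 .
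\]
Consider kernels of the form $\eps^{-n}k(x,(x-y)/\eps)$, where $k$ is supported in the unit ball in its second variable and has derivatives bounded uniformly in $\eps$. The operators $\eps Y_i$ preserve this class. So do the $T_i$, because $e_i(x)-e_i(y)=O(\eps)$ on the support. For any such kernel $G$,
\[
\int T_iG\,dy=e_i^*\int G\,dy,\qquad\int Y_iG\,dy=0 .
\]

Let $F$ be a compact neighbourhood of the $z$-support of $\Psi$ inside the flow box, and put
\[
\varpi(\eps)=\sup_\eta\ \sup_{|y|\le\eps}\ \E\int_F|g(t,x+y,\eta)-g(t,x,\eta)|\,dx\,dt .
\]
The family $\{g(\cdot,\eta)\}_\eta$ is monotone and bounded, so it is precompact in $L^1$ on compact sets. Hence $\varpi(\eps)\to0$.

In the first part of $\mathcal L$, replacing $\bar g(t,y,\eta)$ by $\bar g(t,x,\eta)$ costs $O(\varpi(\eps))$. The integral in $y$ then equals $a(\xi)\Delta^*(J\Psi^\delta)=a(\xi)J\Delta\Psi^\delta$.

The other two parts vanish on the smooth kernel $K$, because $q=0$ there. On the rest of $\Psi^\delta$ we use
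\[
\iint(|q|+q^2)\,\pi_\delta(\xi-\eta)\,d\xi\,d\eta\le C\delta ,
\]
which holds because $\sqrt a$ has bounded variation. So the second part contributes $O(\delta/\eps)$. In the third part the integral in $y$ vanishes, so we may subtract $\bar g(t,x,\eta)$ from $\bar g(t,y,\eta)$. This part therefore contributes $O(\delta\eps^{-2}\varpi(\eps))$.

\medskip
\noindent{\bf Step 5: Conclusion.} We have $\partial_t\Phi=J\gamma_\eps(\md\Psi^\delta+h\Psi^\delta)$. The term $h\Psi^\delta$ combines with the first two terms of $\mathcal R$ to give $hZ^\delta+O(\eps)$. By (H2),
\[
\Psi^\delta|\sigma(x,\xi)-\sigma(y,\eta)|^2\le2L^2K|\xi-\eta|^2+O(\delta+\eps^2/\delta).
\]
By \eqref{cut} and \eqref{AB}, the terms $hS^\delta+\mathcal R$ are therefore at most
\[
C(L,R_0)(1+|h|)[\Psi]+C\big(|\xi|\1_{|\xi|\ge R}+|\eta|\1_{|\eta|\ge R}\big)+O(\delta+\eps+\eps^2/\delta),
\]
where the second constant does not depend on $R$.

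Choose $\delta=\eps^2(\varpi(\eps)+\eps)^{-1/2}$. Then $\eps^2/\delta$, $\delta/\eps$ and $\delta\eps^{-2}\varpi(\eps)$ all tend to zero with $\eps$. The initial term and the terms containing $\md\Psi^\delta$ and $\Delta\Psi^\delta$ converge to $\K(\Psi_R)$. We conclude that
\begin{align*}
\K(\Psi_R)\ge{}&-C(L,R_0)\int_Q(1+|h|)[\Psi]-\E\int A^-dm-\E\int B^-dm'\\
&-C\,\E\int_F\int_{|\xi|\ge R}|\xi|\,d(\nu+\nu')-\frac CR\,\E(m+m')(F\times\{R\le|\xi|\le2R\}).
\end{align*}
As $R\to\infty$, the second line tends to zero by admissibility and (K3). Also $\K(\Psi_R)\to\K(\Psi)$ by dominated convergence. \hfill$\blacksquare$

\end{document}
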